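# One passive far field determines the source statistics and the potential in the fractional Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fractional Helmholtz equation with an unknown potential and a microlocally isotropic Gaussian source. For every order $0<\alpha<1$ and every dimension, the far field of one realization determines the principal symbols of the covariance and relation operators. Any open set of directions and wavenumbers suffices, and the supports need not be separated. In dimension at least two the same passive data also determine the potential, which is assumed real and smooth when $\alpha\le 1/2$. We also show that the reconstruction formula of P. Li and Z. Li for the relation symbol holds for $\alpha>1/2$ and can fail for $\alpha\le1/2$.

## 1. Introduction

### 1.1. Setting

Let $d\ge1$ and $0<\alpha<1$. We consider the outgoing solution of
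$$(-\Delta)^\alpha u+qu-k^{2\alpha}u=f,\qquad u(x)=|x|^{-\frac{d-1}2}\big(e^{ik|x|}u^\infty(x/|x|,k)+o(1)\big).\tag{1.1}$$
The complex potential $q$ and the source $f$ are supported in a compact subset of $B=\{|x|<R\}$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear. We write $D=-i\nabla$, $e_\xi(x)=e^{-ix\cdot\xi}$ and $\hat f(\xi)=\langle f,e_\xi\rangle$.

The source is a centred complex Gaussian random distribution with
$$\mathbb E\,\overline{\langle f,\phi\rangle}\langle f,\psi\rangle=\langle\sigma^c(x,D)\bar\phi,\psi\rangle,\qquad \mathbb E\,\langle f,\phi\rangle\langle f,\psi\rangle=\langle\sigma^r(x,D)\phi,\psi\rangle .\tag{1.2}$$
Here $\sigma^c,\sigma^r\in S^{-m}_{1,0}$, and as $|\xi|\to\infty$,
$$\sigma^{c,r}(x,\xi)=\mu^{c,r}(x)|\xi|^{-m}+O(|\xi|^{-m-1}),\qquad \mu^{c,r}\in C_c^\infty(B),\quad \mu^c\ge0.$$

We say that data *determine a quantity almost surely* if one deterministic map, applied to the data, returns that quantity with probability one for every admissible $q$ and every admissible law of $f$.

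### 1.2. Previous results

P. Li and Z. Li [1, Theorem 4.7] state that one realization of $u^\infty$, known for all directions and wavenumbers, determines $\mu^c$ and $\mu^r$. They require $f$ and $q$ to be supported in convex sets at positive distance, and they assume the following.

| $d$ | $\alpha$ | $m$ | $q$ |
|---|---|---|---|
| 1 | $>1/4$ | $(3/2-2\alpha,\,1)$ | $L^2$ |
| 2 | $>1/4$ | $(5/2-2\alpha,\,2)$ | $H^{\lceil 5/2+m-2\alpha\rceil}$ |
| 3 | $>3/8$ | $(15/4-2\alpha,\,3)$ | $H^{\lceil 3+m/2\rceil}$ |

To my knowledge this is the best single-realization result for (1.1). It does not recover $q$. Its frequency-averaging method goes back to [2, 3].

For $\alpha=1$, $d=3$, $2<m<3$ and $C^5$ potentials, Liu and Ma [4] recover $\mu^c$ without separating the supports. In that line of work, recovery of the potential uses additional incident waves [5]. For $0<\alpha<1$ and $d=3$, Qiu, Xu and Zhao [6] recover the strength of a white-noise source in a known medium from ensemble correlations. Potentials in fractional Helmholtz equations have been recovered from active measurements [7–10]. Passive recovery of a medium has been studied for local equations, using space-time white noise [11] or ensemble covariances [12]. In (1.1), by contrast, a single unknown spatial sample drives all frequencies.

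### 1.3. New results

Our basic hypothesis is the following.

**(A)** For some $s\ge0$ and $0\le\rho<2\alpha$, multiplication by $q$ is bounded from $H^{s+\rho}$ to $H^s$. With $\nu=s+2\alpha$, we have $d-2\nu<m<2\nu$.

The condition on $q$ holds for $q\in L^\infty$, with $s=\rho=0$. By the Sobolev product rule, it also holds for $q\in H^s$ whenever $s+2\alpha>d/2$. For smooth $q$, (A) holds for every real $m$. We use two special cases.

**(B)** $\alpha>1/2$, and (A) holds either with $\rho<2\alpha-1$, or with $d=1$ and $s=0$.

**(C)** $\alpha\le1/2$, $q$ is real and smooth, and $m\in\mathbb R$.

Every case in the table satisfies (A): take $s=0$ if $d=1$, and $\rho=0$ with the listed Sobolev index if $d=2,3$. Every case in the table with $\alpha>1/2$ satisfies (B) and $m<2s+2$.

Normalize the far field by
$$F(\theta,k)=\frac{u^\infty(\theta,k)}{c_k},\qquad c_k=i\beta\Big(\frac{k}{2\pi i}\Big)^{\frac{d-1}2},\qquad \beta=\beta(k)=\frac{k^{1-2\alpha}}{2\alpha}.$$
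Section 2 shows that $F(\theta,\cdot)$ is defined outside a discrete set and continues meromorphically through the upper half-plane to the negative real axis. Put
$$F_\pm(\xi)=F(\pm\xi/|\xi|,\pm|\xi|),\qquad \operatorname{Av}[g]=\lim_{K\to\infty}\frac1K\int_K^{2K}k^m g(k)\,dk .$$
Thus $F_+$ is the physical far field and $F_-$ is its continuation.

By *the data* we mean one realization of $u^\infty$ on $\Gamma\times(k_1,k_2)$. Here $0<k_1<k_2$ are arbitrary and $\Gamma\subset S^{d-1}$ is any nonempty open set. If $d=1$ we take $\Gamma=\{\pm1\}$.

**Theorem 1 (source statistics).** *Let $d\ge1$ and $0<\alpha<1$, and assume (A). The data determine $\mu^c$ and $\mu^r$ almost surely, without knowledge of $q$. For each $\theta\in S^{d-1}$ and $\eta\in\mathbb R^d$, almost surely,*
$$\widehat{\mu^c}(\eta)=\operatorname{Av}\big[\overline{F_-(k\theta)}\,F_-(k\theta+\eta)\big],\tag{1.3}$$
$$\widehat{\mu^r}(\eta)=\operatorname{Av}\big[F_-(-k\theta)\,F_-(k\theta+\eta)\big].\tag{1.4}$$
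*If $\mu^c\not\equiv0$, then $m$ need not be known: the data determine it too.*

**Theorem 2 (potential).** *Let $d\ge2$ and $\mu^c\not\equiv0$. Assume either (B) with $m<2s+2$, or (C). Then the data determine $q$ on all of $\mathbb R^d$ almost surely.*

In particular, for real $q\in C_c^\infty$ and $\mu^c\not\equiv0$, the data determine $(m,\mu^c,\mu^r,q)$ for all $d\ge2$, $0<\alpha<1$ and $m\in\mathbb R$.

The formulas of [1] correspond to (1.3)–(1.4) with $F_+$ in place of $F_-$, with $\eta=\tau\theta$, and with $\theta$ in a hemisphere. To describe when they hold, define the half-ray and X-ray transforms
$$I_\theta q(x)=\int_0^\infty q(x+t\theta)\,dt,\qquad P_\theta q=I_\theta q+I_{-\theta}q .$$

**Theorem 3 (formulas at positive wavenumbers).** *Fix any $\theta$ and $\eta$. The following hold almost surely.*

*(a) Under (B), both (1.3) and (1.4) hold with $F_+$ in place of $F_-$.*

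*(b) Under (C), (1.3) holds with $F_+$ in place of $F_-$, but*
$$\operatorname{Av}\big[F_+(-k\theta)F_+(k\theta+\eta)\big]=\begin{cases}\displaystyle\int\mu^r e^{-ix\cdot\eta}e^{-iP_\theta q}\,dx,&\alpha=\frac12,\\[6pt] 0,&\alpha<\frac12\text{ and }P_\theta q\text{ has no zero on }\operatorname{supp}\mu^r.\end{cases}$$

**A correction to [1].** Let $f=\sqrt\mu\,\langle D\rangle^{-m/2}\dot W$, where $\dot W$ is real white noise and $0\ne\sqrt\mu\in C_c^\infty(\{|x|<1\})$. Then $\mu^c=\mu^r=\mu$. Choose a smooth $q\ge0$, supported in $\{|x+4\theta|<2\}$, with $0<P_\theta q<\pi$ on $\{|x|\le1\}$.

For $\alpha\le1/2$ and $m$ as in the table, all hypotheses of [1] hold, and $\theta$ lies in the permitted hemisphere. At $\eta=0$ the limit in Theorem 3(b) is zero or non-real, whereas $\widehat{\mu^r}(0)>0$. So the formula for $\mu^r$ in [1] fails in this range. The cause is [1, Theorem 3.1], which asserts that the free resolvent decays for all $\alpha$. By Lemma 4(d) below, its localized norm is at least $ck^{1-2\alpha}$. Theorem 1 shows that the uniqueness assertion of [1] is nevertheless true.

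**The main idea.** Since $\alpha<1$, the map $k\mapsto k^{2\alpha}$ sends the negative axis to the ray $e^{2\pi i\alpha}\mathbb R_+$, which avoids the spectrum of $(-\Delta)^\alpha$. Yet $e^{-ik\theta\cdot x}$ is an ordinary plane wave for negative $k$. So $F_-$ comes from an elliptic problem, and is close to $\hat f$ even when the physical Born series diverges. For $\alpha\ge1/2$, comparing $F_+$ with $F_-$ reveals $q$. For $\alpha<1/2$, we read $q$ from a term of order $k^{-2\alpha}$ in the covariance, which dominates the unknown $O(k^{-1})$ contribution of the source.

No stability is claimed for the analytic continuation. Theorem 2 leaves open the case $d=1$, and the case of rough or complex potentials when $\alpha\le1/2$.

## 2. The far field and its continuation

Fix a real $\chi\in C_c^\infty(\{|x|<2R\})$ equal to $1$ near $\bar B$. Write $\|Z\|_\Omega=(\mathbb E|Z|^2)^{1/2}$. From (1.2),
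$$\|\langle f,\phi\rangle\|_\Omega\lesssim\|\phi\|_{H^{-m/2}},\tag{2.1}$$
$$\mathbb E\,\overline{\hat f(\xi)}\hat f(\xi')=\int\sigma^c(x,\xi)e^{ix\cdot(\xi-\xi')}dx,\qquad \mathbb E\,\hat f(-\xi)\hat f(\xi')=\int\sigma^r(x,\xi)e^{ix\cdot(\xi-\xi')}dx.\tag{2.2}$$
Since $m+2\nu>d$, (2.2) gives $\mathbb E\|f\|_{H^{-\nu}}^2<\infty$. By density, (1.2), (2.1) and joint Gaussianity extend to test functions in $H^\nu$.

### 2.1. The free resolvent

Let $R_H(k)$ be convolution with the outgoing fundamental solution of $-\Delta-k^2$. We use two classical facts. First, $\chi R_H(k)\chi:H^t\to H^{t+2}$ is holomorphic in $\operatorname{Re}k>0$ for every real $t$. Second, Agmon's estimate [13] holds:
$$\|\langle x\rangle^{-1}R_H(k)\langle x\rangle^{-1}\|_{L^2\to L^2}\lesssim k^{-1},\qquad k\ge1.\tag{2.3}$$

For $0<\arg k<\pi/\alpha$, set $R_0(k)=((-\Delta)^\alpha-k^{2\alpha})^{-1}$. In the first quadrant we have the known splitting (cf. [6, Lemma 2.1])
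$$R_0(k)=2k\beta R_H(k)+n_k(D),\qquad n_k(\zeta)=\frac1{|\zeta|^{2\alpha}-k^{2\alpha}}-\frac{2k\beta}{|\zeta|^2-k^2}.\tag{2.4}$$
The poles at $|\zeta|=k$ cancel. Hence $n_k$ is holomorphic in $\operatorname{Re}k>0$, and is $O(\langle\zeta\rangle^{-2\alpha})$ locally uniformly in $k$. We use (2.4) to define $R_0(k)$ in that half-plane. Then
$$T(k)=\chi R_0(k)\chi:H^t\to H^{t+2\alpha}$$
is holomorphic in the connected sector
$$\Sigma=\{-\vartheta<\arg k<\pi+\vartheta\},\qquad\vartheta=\min(\pi/2,\ \pi/\alpha-\pi)>0.$$

For $k>0$, $R_0(k)$ is the outgoing resolvent. We have $n_k(\zeta)=k^{-2\alpha}n_1(\zeta/k)$ and $|\partial^\gamma n_1(\zeta)|\lesssim|\zeta|^{-|\gamma|}$ for all $\gamma$. The standard kernel bound for such multipliers [14, Ch. VI, §4.4] shows that the kernel of $n_k(D)$ satisfies
$$|\partial^\gamma\check n_k(x)|\lesssim k^{-2\alpha}|x|^{-d-|\gamma|},\qquad x\ne0.\tag{2.5}$$
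So only the Helmholtz term contributes to the far field. For a compactly supported distribution $g$, the function $R_0(k)g$ satisfies the Sommerfeld condition and has far field $c_k\hat g(k\theta)$.

### 2.2. The Lippmann–Schwinger equation

As in [1], the outgoing solution is given by the Lippmann–Schwinger equation, which we write as
$$u=R_0(k)g,\qquad(1+qT(k))g=f.$$
By (A) and Rellich's theorem, $qT(k)$ is a holomorphic family of compact operators on $H^s$. By Lemma 4(a) below, $1+qT(k)$ is invertible for large negative $k$. By the analytic Fredholm theorem, it is invertible outside a discrete set $\mathcal E\subset\Sigma$, with meromorphic inverse. For $k\notin\mathcal E$,
$$(1+Tq)^{-1}=1-T(1+qT)^{-1}q\quad\text{on }H^\nu.\tag{2.6}$$

The kernel of $T$ is symmetric. By transposition, $1+qT$ is therefore invertible on $H^{-\nu}$. This gives a unique $g$, supported in $B$, and
$$F(\theta,k)=\langle f,\psi_{\theta,k}\rangle,\qquad\psi_{\theta,k}=(1+T(k)q)^{-1}\big(\chi e^{-ik\theta\cdot x}\big)\in H^\nu.\tag{2.7}$$
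For every realization $f\in H^{-\nu}$, the right side is meromorphic in $k\in\Sigma$ and real analytic in $\theta$. Hence **the data determine $F_+$ and $F_-$**.

### 2.3. High-frequency estimates

**Lemma 4.** *Let $\xi=k\theta$ with $k\ge1$, and let $s,\rho,m$ be as in (A). The following bounds are uniform in $\theta$.*

*(a) At negative wavenumbers,*
$$\|e_{-\xi}T(-k)e_\xi\|_{H^s\to H^{s+\rho}}\lesssim k^{\rho-2\alpha},\qquad\|T(-k)e_\xi\|_{H^s\to H^{-m/2}}\lesssim k^{-m/2-2\alpha}+k^{-\nu}.$$

*(b) At positive wavenumbers, $\|T(k)\|_{H^t\to H^{t+2\alpha}}\lesssim k$ for every real $t$, and*
$$\|e_{-\xi}T(k)e_\xi\|_{H^s\to H^{s+\rho}}\lesssim k^{1+\rho-2\alpha},\qquad\|T(k)e_\xi\|_{H^s\to H^{-m/2}}\lesssim k^{1-m/2-2\alpha}+k^{-\nu}.$$

*(c) If $d=1$ and $\alpha>1/2$, then $\|T(k)\|_{L^2\to L^\infty}\lesssim k^{1-2\alpha}$.*

*(d) The operators $\beta^{-1}e_{-\xi}T(k)e_\xi$ are uniformly bounded on $L^2$. For fixed $\theta$ they converge weakly to $i\chi I_\theta\chi$ as $k\to\infty$.*

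*Proof.* (a) The multiplier of $R_0(-k)$ is $M(\zeta)=(|\zeta|^{2\alpha}-e^{2\pi i\alpha}k^{2\alpha})^{-1}$. Since $e^{2\pi i\alpha}\ne1$,
$$|M(\zeta)|\lesssim(k+|\zeta|)^{-2\alpha}.\tag{2.8}$$
We have $e_{-\xi}M(D)e_\xi=M(D-\xi)$ and $k+|\zeta-\xi|\asymp k+|\zeta|$. This gives the first bound.

The second norm is at most a constant times
$$\sup_\zeta\ \langle\zeta-\xi\rangle^{-m/2}(k+|\zeta|)^{-2\alpha}\langle\zeta\rangle^{-s}.$$
For $|\zeta|\le k/2$ this expression is $O(k^{-m/2-2\alpha})$. For $|\zeta|>k/2$ and $m\ge0$ it is $O(k^{-\nu})$. For $|\zeta|>k/2$ and $m<0$ it is $O(|\zeta|^{-m/2-\nu})=O(k^{-m/2-2\alpha})$, since $m/2+\nu>0$.

(b) Fix a radial $\kappa\in C_c^\infty(\{1/2<|\zeta|<2\})$ equal to $1$ near the unit sphere. Then
$$R_0(k)=M(D)+k^{2-2\alpha}R_H(k)\kappa_1(D/k),\qquad\kappa_1(\zeta)=\kappa(\zeta)\frac{|\zeta|^2-1}{|\zeta|^{2\alpha}-1}\in C_c^\infty,$$
where now $M(\zeta)=(1-\kappa(\zeta/k))/(|\zeta|^{2\alpha}-k^{2\alpha})$. This multiplier obeys (2.8), so it is handled as in (a).

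For the other term, note that a multiplier $w(D)$ has norm $\lesssim\|w\|_{W^{1,\infty}}$ on $\langle x\rangle^{-1}L^2$. Also, $\langle D\rangle^t\chi\langle D\rangle^{-t}\langle x\rangle$ and its adjoint are bounded on $L^2$ for every real $t$. Take $w(\zeta)=\kappa_1(\zeta/k)\langle\zeta+\xi_1\rangle^{t_1}\langle\zeta+\xi_2\rangle^{-t_2}$. Then (2.3) gives
$$\|e_{-\xi_1}\chi R_H(k)\kappa_1(D/k)\chi e_{\xi_2}\|_{H^{t_2}\to H^{t_1}}\lesssim k^{-1}\sup_{k/2\le|\zeta|\le2k}\langle\zeta+\xi_1\rangle^{t_1}\langle\zeta+\xi_2\rangle^{-t_2}.$$
The choices $(\xi_1,\xi_2)=(0,0)$, $(\xi,\xi)$ and $(0,\xi)$ give the three bounds.

(c) Use (2.4). The kernel of $R_H(k)$ is $ie^{ik|x|}/(2k)$, and $\|n_k\|_{L^2}=Ck^{1/2-2\alpha}$.

(d) The term $\beta^{-1}n_k(D)$ has norm $O(k^{-1})$. The operator $2k\,e_{-\xi}R_H(k)e_\xi$ has multiplier
$$\big(|\zeta|^2/(2k)-\theta\cdot\zeta-i0\big)^{-1}.$$
The real function in parentheses converges in $C^\infty_{\rm loc}$ to $-\theta\cdot\zeta$, which has nonzero gradient. So the multipliers converge in $\mathcal D'$ to $(-\theta\cdot\zeta-i0)^{-1}$, the multiplier of $iI_\theta$.

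This proves convergence in distributions on inputs with Fourier transform in $C_c^\infty$. Such inputs are dense in $\langle x\rangle^{-1}L^2$. The operators are uniformly bounded from $\langle x\rangle^{-1}L^2$ to $\langle x\rangle L^2$ by (2.3), and $I_\theta$ is bounded between the same spaces. The claim follows. ∎

**Corollary 5.** *Let $k=|\xi|$ be large. Under (A), $-k\notin\mathcal E$ and*
$$\|F_-(\xi)-\hat f(\xi)\|_\Omega\lesssim k^{-m/2-2\alpha}+k^{-\nu}.\tag{2.9}$$
*Under (B), $k\notin\mathcal E$ and*
$$\|F_+(\xi)-\hat f(\xi)\|_\Omega\lesssim k^{1-m/2-2\alpha}+k^{-\nu}.\tag{2.10}$$
*In each case the bound is $O(k^{-m/2-\gamma})$ for some $\gamma>0$.*

*Proof.* In each case Lemma 4 gives $\|qe_{-\xi}T(\pm k)e_\xi\|_{H^s\to H^s}\to0$. Also $q=q\chi\in H^s$. By (2.6) and (2.7),
$$F_\pm(\xi)-\hat f(\xi)=-\langle f,T(\pm k)e_\xi b^\pm_\xi\rangle,\qquad b_\xi^\pm=\big(1+qe_{-\xi}T(\pm k)e_\xi\big)^{-1}q,\tag{2.11}$$
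and $b^\pm_\xi\to q$ in $H^s$. Apply (2.1) and Lemma 4. The last assertion uses $m<2\nu$. ∎

## 3. Averaging a single realization

Call a process $X(t)$, $t\in E\subset\mathbb R^n$, *weakly correlated* if
$$\sup_t\int_E|\mathbb E\,\overline{X(t)}X(t')|\,dt'\le C.$$
The next lemma is a variant of the averaging arguments in [2, 3]. In part (b), no decorrelation is required of the second factor.

**Lemma 6.** *All processes below are measurable, centred and jointly Gaussian, with bounded variances.*

*(a) Let $|w|\le1$. If $X$ is weakly correlated, then $\operatorname{Var}\int_EwXY\lesssim|E|^{3/2}$. If $Y$ is weakly correlated too, the bound improves to $|E|$.*

*(b) Let $X(k)=X_0(k)+X_1(k)$ for large $k$. Suppose $X_0$ is weakly correlated on $[K,2K]$ uniformly in $K$, and $\|X_1(k)\|_\Omega\lesssim k^{-\gamma}$ for some $\gamma>0$. Then, almost surely,*
$$\frac1K\int_K^{2K}\big(XY-\mathbb E[X_0Y]\big)\,dk\longrightarrow0\qquad(K\to\infty).$$

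*Proof.* (a) Schur's test gives $\|\int cX\|_\Omega\lesssim\|c\|_{L^2(E)}$. By duality,
$$\int_E|\mathbb E[X(t)Z]|^2dt\lesssim\|Z\|_\Omega^2\tag{3.1}$$
for every square-integrable random variable $Z$. With primes denoting evaluation at $t'$, Isserlis' formula reads
$$\operatorname{Cov}(XY,X'Y')=\mathbb E[X\overline{X'}]\,\mathbb E[Y\overline{Y'}]+\mathbb E[X\overline{Y'}]\,\mathbb E[Y\overline{X'}].$$
By Cauchy–Schwarz and (3.1), the $t$-integral of its modulus is $O(|E|^{1/2})$. It is $O(1)$ if $Y$ also satisfies (3.1). Now integrate in $t'$.

(b) Put $Z=XY-\mathbb E[X_0Y]$ and $S(K)=\int_K^{2K}Z\,dk$. Gaussian fourth moments are controlled by second moments, so $\|Z\|_\Omega\lesssim1$ and $\|X_1Y\|_\Omega\lesssim k^{-\gamma}$. By (a), $\|S(K)\|_\Omega\lesssim K^{1-\gamma'}$, where $\gamma'=\min(\gamma,1/4)$.

Let $K_n=n^{1/\gamma'}$. Then $\|S(K_n)/K_n\|_\Omega\lesssim1/n$. For $K\in[K_n,K_{n+1}]$,
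$$\frac{|S(K)-S(K_n)|}{K_n}\le\frac1{K_n}\Big(\int_{K_n}^{K_{n+1}}+\int_{2K_n}^{2K_{n+1}}\Big)|Z|\,dk,$$
and the right side also has norm $O(1/n)$. Both sequences are therefore almost surely square summable, so they tend to zero. ∎

## 4. Theorem 1, and the case $\alpha>1/2$

**Proof of Theorems 1 and 3(a).** Integration by parts in (2.2) gives
$$|\mathbb E\,\overline{\hat f(\xi)}\hat f(\xi')|\lesssim\langle\xi\rangle^{-m}\langle\xi-\xi'\rangle^{-2}.$$
So for any fixed $\theta$ and $\eta$, the process $k^{m/2}\hat f(k\theta+\eta)$ and its conjugate are weakly correlated on $[K,2K]$, uniformly in $K$.

Apply Lemma 6(b) with
$$X=k^{m/2}\overline{F_-(k\theta)}\quad\text{or}\quad X=k^{m/2}F_-(-k\theta),\qquad Y=k^{m/2}F_-(k\theta+\eta).$$
Let $X_0$ be the same expression as $X$ with $\hat f$ in place of $F_-$. The hypotheses hold by (2.9). By (2.2) and (2.9), $\mathbb E[X_0Y]$ tends to $\widehat{\mu^c}(\eta)$ or $\widehat{\mu^r}(\eta)$ respectively. This proves (1.3) and (1.4). The same argument with (2.10) proves Theorem 3(a).

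With probability one, the formulas hold for a countable dense set of $\eta$, which determines $\mu^c$ and $\mu^r$. If $\mu^c\not\equiv0$, then $\widehat{\mu^c}(0)>0$. Hence $K^{-1}\int_K^{2K}|F_-(k\theta)|^2dk\asymp K^{-m}$ almost surely, which determines $m$. ∎

The next lemma is a form of unique continuation for the X-ray transform; see Ilmavirta and Mönkkönen [15]. We include a short proof.

**Lemma 7.** *Let $d\ge2$, let $q\in L^2$ have compact support, and let $V$ be a nonempty open set. If $I_\theta q=0$ on $V$ for a dense set of $\theta$, then $q=0$.*

*Proof.* After mollifying $q$ and shrinking $V$, we may assume that $q$ is smooth and that the hypothesis holds for all $\theta$. Then $q=-\theta\cdot\nabla I_\theta q=0$ on $V$. Therefore the functions
$$N_j(x,v)=\int_{\mathbb R}t^{-j}q(x+tv)\,dt,\qquad x\in V,\ v\ne0,\ j\ge0,$$
are smooth. They satisfy $N_0=0$ and $\nabla_vN_{j+1}=\nabla_xN_j$.

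If $N_j=0$, then $N_{j+1}(x,\cdot)$ is constant on the connected set $\mathbb R^d\setminus\{0\}$. Since $N_{j+1}(x,-2v)=-(-2)^jN_{j+1}(x,v)$, this constant is zero. Thus all $N_j$ vanish. Polynomials in $1/t$ are dense in the continuous functions on any compact subset of $\mathbb R\setminus\{0\}$. Hence $q$ vanishes on every line through $x$. ∎

**Proof of Theorem 2 under (B).** Write $\xi=k\theta$, and set
$$X=k^{m/2}\overline{F_-(\xi-\eta)},\qquad X_0=k^{m/2}\overline{\hat f(\xi-\eta)},\tag{4.1}$$
$$Y=k^{m/2}\beta^{-1}\big(F_+(\xi)-F_-(\xi)\big).$$
The condition $m<2s+2$ says that $k^{-\nu}=o(\beta k^{-m/2})$. So by Corollary 5, $Y$ has bounded variance, and replacing $F_-$ by $\hat f$ changes $Y$ by $o(1)$ in $\|\cdot\|_\Omega$. By (1.2) and (2.11),
$$\mathbb E[X_0Y]=-\int k^m\sigma^c(x,\xi-\eta)\,e^{-ix\cdot\eta}\,\big(\beta^{-1}e_{-\xi}T(k)e_\xi b^+_\xi\big)\,dx+o(1).$$
Here $k^m\sigma^c(x,\xi-\eta)\to\mu^c(x)$ uniformly, and $b_\xi^+\to q$ in $L^2$. Lemmas 4(d) and 6(b) give, almost surely,
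$$\operatorname{Av}\Big[i\beta^{-1}\,\overline{F_-(k\theta-\eta)}\,\big(F_+(k\theta)-F_-(k\theta)\big)\Big]=\widehat{\mu^cI_\theta q}\,(\eta).\tag{4.2}$$

Use (4.2) for countable dense sets of $\theta$ and $\eta$. Since $m$ and $\mu^c$ are already determined, the data determine $I_\theta q$ on $V=\{\mu^c>0\}$ for a dense set of $\theta$. By Lemma 7 and linearity, only one compactly supported $L^2$ function has these transforms. ∎

## 5. Geometric optics for $\alpha\le1/2$

From now on assume (C). For $d=3$, a sharp resolvent bound and a leading-order approximation are proved in [8]; see also [9]. We need every dimension and arbitrary accuracy, so we give the proofs. The first uses Mourre's differential inequality [16].

**Lemma 8.** *All large $k>0$ lie outside $\mathcal E$. For such $k$, every $n\ge1$ and every $v\in C_c^\infty$,*
$$\|(1+T(k)q)^{-1}v\|_{H^n}\le C_nk^{C_n}\|v\|_{H^n}.$$

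*Proof.* Put $\lambda=k^{2\alpha}$, $H_0=(-\Delta)^\alpha$ and $W=2\alpha(\lambda-q)-x\cdot\nabla q$. For large $k$ we have $\alpha\lambda\le W\le3\alpha\lambda$. Hence for $0<\delta\le1$ the operator
$$L=H_0+q-\lambda-i\delta W:H^{2\alpha}\to L^2$$
has an inverse $G=G_\delta$.

Let $v\in C_c^\infty(\{|x|<2R\})$ and $Q(\delta)=(Gv,v)$, with the Hermitian inner product. Taking imaginary parts and differentiating in $\delta$ give
$$\|Gv\|^2,\ \|G^*v\|^2\le\frac{|Q|}{\alpha\lambda\delta},\qquad Q'=i(GWGv,v).\tag{5.1}$$

Let $U_tv(x)=e^{dt/2}v(e^tx)$ and $\Lambda=x\cdot\nabla+d/2$. The family $U_tLU_{-t}:H^{2\alpha}\to L^2$ is norm differentiable in $t$. Its derivative at $t=0$ is
$$\dot L=-2\alpha H_0+x\cdot\nabla(q-i\delta W)=-2\alpha L-W-i\delta(2\alpha W+x\cdot\nabla W).$$
Differentiating the identity $Q=((U_tLU_{-t})^{-1}U_tv,U_tv)$ at $t=0$ gives
$$(G\dot LGv,v)=(G\Lambda v,v)+(Gv,\Lambda v).$$
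Combining these formulas with (5.1), we obtain
$$|Q'|\le\|\Lambda v\|\big(\|Gv\|+\|G^*v\|\big)+2\alpha|Q|+C\delta\lambda\|Gv\|\|G^*v\|\lesssim\delta^{-1/2}\big(\|v\|_{H^1}^2+|Q|\big).$$
Since $|Q(1)|\lesssim\|v\|^2$, Gronwall's inequality gives $|Q(\delta)|\lesssim\|v\|^2_{H^1}$, uniformly in $\delta$ and $k$. By polarization,
$$\|\chi G_\delta v\|_{H^{-1}}\lesssim\|v\|_{H^1}.\tag{5.2}$$

Now let $g\in C_c^\infty(B)$ and $u_\delta=(H_0-\lambda(1+2i\alpha\delta))^{-1}g$. Then
$$Lu_\delta=g+\big(q+i\delta(2\alpha q+x\cdot\nabla q)\big)u_\delta\in C_c^\infty(B).$$
As $\delta\to0$, we have $\chi u_\delta\to Tg$ and $Lu_\delta\to g_1:=(1+qT)g$ in $H^1$. So (5.2) gives $\|Tg\|_{H^{-1}}\lesssim\|g_1\|_{H^1}$. Iterating $g=g_1-qTg$ with the first bound of Lemma 4(b) gives
$$\|g\|_{H^n}\le C_nk^{C_n}\|g_1\|_{H^n}.$$

The same iteration shows that $g\in C_c^\infty(B)$ whenever $g\in H^s$ and $(1+qT)g\in C_c^\infty(B)$. Hence $1+qT$ is injective, and so invertible. The stated bound follows from (2.6). ∎

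We use two standard forms of the stationary phase expansion for pseudodifferential operators (see [17, Ch. VIII, §7]). Let $h=1/k$. Let the real function $\phi$ range over a bounded subset of $C^\infty$, and let $b$ range over a bounded subset of $C_c^\infty$.

**(S1)** If $p\in C_c^\infty$ is even, then
$$p(hD)(e^{-i\phi/h}b)\sim e^{-i\phi/h}\sum_{l\ge0}h^lL_l^\phi b.$$
After enough terms, the remainder is smaller than any given power of $h$ in any given Schwartz seminorm. Each $L_l^\phi$ is a differential operator. Its coefficients are linear in the functions $(\partial^\gamma p)(\nabla\phi)$ and polynomial in the higher derivatives of $\phi$. In particular,
$$L_0^\phi=p(\nabla\phi),\qquad L_1^\phi=i\Big(\nabla p(\nabla\phi)\cdot\nabla+\tfrac12\operatorname{tr}\big(p''(\nabla\phi)\phi''\big)\Big).$$
For $l\ge1$ only $|\gamma|\ge1$ occurs, and $L_l^\phi1=0$ where $\phi$ is linear.

**(S2)** Let $\sigma\in S^{-m}_{1,0}$ be supported in $x\in B$, and suppose $|\nabla\phi|\ge1/2$ near $\bar B\cup\operatorname{supp}b$. Then, in every $C^n$,
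$$e^{-ik\phi}\sigma(x,D)(e^{ik\phi}b)=\sigma(x,k\nabla\phi)\,b+O(k^{-m-1}).$$

**Proposition 9.** *For every $N$ there are a real phase $\Phi(x,\xi)$ and an amplitude $a(x,\xi)$ such that, for $\xi=k\theta$ and $k$ large,*
$$\|\psi_{\theta,k}-\chi e^{-i\Phi}a\|_{H^N}\lesssim k^{-N}$$
*uniformly in $\theta$. Both are finite sums of smooth functions homogeneous in $\xi\ne0$:*
$$\Phi=x\cdot\xi+\Phi_1+\Phi_2+\cdots,\qquad\deg\Phi_j=1-2\alpha j,\qquad\Phi_1=\beta I_\theta q,$$
$$a=1+\tfrac12\operatorname{div}_x\nabla_\xi\Phi_1+(\text{terms of degree}\le-4\alpha).$$

*Proof.* Let $\varepsilon=k^{-2\alpha}$ and $p(\zeta)=\kappa(\zeta)(|\zeta|^{2\alpha}-1)$, with $\kappa$ as in Lemma 4.

*Step 1: a formal solution.* Let $\mathcal A$ be the space of smooth functions of $(x,\theta)$ supported in the shadow $\{x\in\bar B-[0,\infty)\theta\}$. It is stable under differentiation and under multiplication by smooth functions. The operator $\theta\cdot\nabla_x$ is a bijection of $\mathcal A$, with inverse $-I_\theta$.

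We solve $p(\nabla\phi)+\varepsilon q=0$ by a formal series $\phi=\theta\cdot x+\sum_{j\ge1}\varepsilon^j\phi_j$. The first equation is $2\alpha\,\theta\cdot\nabla\phi_1=-q$, so $\phi_1=I_\theta q/(2\alpha)$. For $j\ge2$, the equation prescribes $\theta\cdot\nabla\phi_j$ as a polynomial, without constant term, in $\nabla\phi_1,\dots,\nabla\phi_{j-1}$. It has a solution in $\mathcal A$.

Next, treating $\varepsilon$ and $h$ as independent, we solve
$$\sum_{l\ge1}h^{l-1}L_l^\phi a=0,\qquad a=1+\sum_{j\ge1,\,l\ge0}\varepsilon^jh^la_{jl}.$$
The coefficients of $\varepsilon^0h^l$ vanish by (S1). For $j\ge1$, the coefficient of $\varepsilon^jh^l$ is $2i\alpha\,\theta\cdot\nabla a_{jl}$ plus an element of $\mathcal A$ determined by $\phi$ and the $a_{j'l'}$ with $j'+l'<j+l$. So we can solve recursively in $\mathcal A$.

Truncate both series at a high order and put $\Phi=k\phi$. To identify $a_{10}$, note that it satisfies
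$$\nabla p(\theta)\cdot\nabla a_{10}+\tfrac12\operatorname{tr}(p''(\theta)\phi_1'')=0.$$
Apply $\operatorname{div}_x\nabla_\xi$ to the identity $\nabla_\xi|\xi|^{2\alpha}\cdot\nabla_x\Phi_1=-q$. This shows that $\frac12\operatorname{div}_x\nabla_\xi\Phi_1(x,\theta)\in\mathcal A$ solves the same equation, so it equals $a_{10}$. The remaining terms of $a$ have degree at most $-4\alpha$, since $2\alpha\le1$.

*Step 2: cutting off.* Let $U=e^{-i\Phi}a$ and $w=\chi_1(U-e_\xi)$, where $\chi_1\in C_c^\infty$ equals $1$ on $\{|x|\le5R\}$. Below, $M$ can be made arbitrarily large by raising the truncation order.

Expand $p(hD)w$ by (S1). Outside the shadow, the expansions for $\chi_1U$ and $\chi_1e_\xi$ cancel. On $\{|x|<5R\}$, their difference is $-\varepsilon qU+O(h^M)$. Points of the shadow with $x\cdot\theta\ge-4R$ satisfy $|x|<5R$. A cutoff in $x\cdot\theta$ therefore gives
$$p(hD)w=-\varepsilon qU+w_1+O(h^M)\tag{5.3}$$
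in any prescribed Schwartz seminorm. Here $w_1$ is a sum of two terms $e^{-ik\tilde\phi}b$, with $\tilde\phi\in\{\phi,\theta\cdot x\}$. Each $b$ is bounded in $C_c^\infty$ and supported in $\{y\cdot\theta\le-3R\}$.

*Step 3: the term $w_1$ does not radiate back.* For $x\in\operatorname{supp}\chi$ and $y\in\operatorname{supp}b$, we have $(y-x)\cdot\theta\le-R$ and $\nabla\tilde\phi=\theta+O(\varepsilon)$. Hence, for large $k$,
$$\theta\cdot\nabla_y\big(|x-y|-\tilde\phi(y)\big)\le-\tfrac12,\qquad\theta\cdot\nabla\tilde\phi\ge\tfrac12.$$
On this set, the kernel of $R_H(k)$ is $e^{ik|x-y|}$ times a function whose derivatives are all $O(k^{(d-3)/2})$. The other kernel in (2.4) obeys (2.5). Repeated integration by parts in $y$ gives $\chi R_0(k)w_1=O(h^\infty)$ in $H^N$.

*Step 4: conclusion.* Apply $k^{2\alpha}\chi R_0(k)$ to (5.3). We have $k^{2\alpha}R_0(k)p(hD)=\kappa(hD)$, and $\kappa(hD)w=w+O(h^\infty)$ by (S1). By (2.3) and (2.4), the remainder in (5.3) loses at most a factor $k$. Therefore
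$$(1+T(k)q)(\chi U)=\chi e_\xi+O(h^{M-1})\quad\text{in }H^N.$$
Lemma 8 completes the proof once $M$ is large enough. ∎

## 6. Proofs for $\alpha\le1/2$

### 6.1. Correlations

Take $N$ large in Proposition 9. By (1.2), (2.1) and (S2), for $|\xi|,|\xi'|\asymp K$,
$$\mathbb E\,\overline{F_+(\xi)}F_+(\xi')=\int c(x,\xi)\,a(x,\xi')\,e^{i(\Phi(x,\xi)-\Phi(x,\xi'))}dx+O(K^{-m-d-1}).\tag{6.1}$$
Here $c(\cdot,\xi)$ is supported in $B$, and $c=\sigma^c(x,\nabla_x\Phi)\,\bar a+O(K^{-m-1})$ in every $C^n$.

The phase in (6.1) equals $x\cdot(\xi-\xi')+O(K^{-2\alpha}|\xi-\xi'|)$ in every $C^n(\bar B)$. Integration by parts gives
$$K^m\,\big|\mathbb E\,\overline{F_+(\xi)}F_+(\xi')\big|\lesssim\langle\xi-\xi'\rangle^{-d-1}.\tag{6.2}$$
So $|\xi|^{m/2}F_+(\xi)$ is weakly correlated, uniformly in $K$, on the annuli $|\xi|\asymp K$ and on their intersections with rays.

Now let $\xi=k\theta$ and $\xi'=\xi+\eta$ with $\eta$ fixed. Put $\varepsilon=k^{-2\alpha}$ and $z_\theta(x)=(\nabla_\xi\Phi_1)(x,\theta)$. Uniformly in $\theta$, up to errors $O(\varepsilon^2+k^{-1})$,
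$$k^m\sigma^c(x,\nabla_x\Phi)=\mu^c\Big(1+\frac{m}{2\alpha}\varepsilon q\Big),\qquad\overline{a(x,\xi)}\,a(x,\xi')=1+\varepsilon\operatorname{div}z_\theta,$$
$$e^{i(\Phi(x,\xi)-\Phi(x,\xi'))}=e^{-ix\cdot\eta}\,(1-i\varepsilon\,\eta\cdot z_\theta).$$
Note that $(\operatorname{div}z_\theta-i\eta\cdot z_\theta)e^{-ix\cdot\eta}=\operatorname{div}(z_\theta e^{-ix\cdot\eta})$. One integration by parts in (6.1) yields
$$k^m\,\mathbb E\,\overline{F_+(\xi)}F_+(\xi+\eta)=\widehat{\mu^c}(\eta)+k^{-2\alpha}\widehat{J_\theta}(\eta)+O(k^{-4\alpha}+k^{-1}),\tag{6.3}$$
where
$$J_\theta=\frac m{2\alpha}\,\mu^cq-\nabla\mu^c\cdot z_\theta.$$

The same computation with $\sigma^r$, to leading order, gives
$$k^m\,\mathbb E\,F_+(-\xi)F_+(\xi+\eta)=\int\mu^re^{-ix\cdot\eta}e^{-i\Theta(x,k)}dx+o(1),\tag{6.4}$$
where
$$\Theta(x,k)=\Phi(x,k\theta)+\Phi(x,-k\theta)=\beta P_\theta q(x)+\sum_{j\ge2}\Theta_j(x)k^{1-2\alpha j}$$
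is a finite sum with real coefficients.

### 6.2. Proof of Theorem 3(b)

By (6.2), Lemma 6(b) applies with $X_1=0$. So in both averages we may replace the products by their expectations. Formula (1.3) for $F_+$ then follows from (6.3).

If $\alpha=1/2$, then $\Theta\to P_\theta q$ uniformly on $B$, and (6.4) gives the stated limit.

If $\alpha<1/2$ and $P_\theta q(x)\ne0$, then $|\partial_k\Theta|\asymp k^{-2\alpha}$ and $\partial_k^2\Theta=O(k^{-1-2\alpha})$ for large $k$. Integration by parts in $k$ gives
$$\int_K^{2K}e^{-i\Theta(x,k)}dk=O(K^{2\alpha})=o(K).$$
By dominated convergence, the average of (6.4) tends to zero. ∎

### 6.3. Proof of Theorem 2 for $\alpha=1/2$

Use Lemma 6(b) with $X$ and $X_0$ as in (4.1), and with $Y=k^{m/2}F_+(k\theta)$. By Proposition 9, $e^{ik\theta\cdot x}\psi_{\theta,k}\to e^{-iI_\theta q}$ uniformly on $B$. Therefore, almost surely,
$$\operatorname{Av}\big[\overline{F_-(k\theta-\eta)}\,F_+(k\theta)\big]=\int\mu^ce^{-iI_\theta q}e^{-ix\cdot\eta}dx.$$
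So the data determine $e^{-iI_\theta q}$ on $\{\mu^c>0\}$ for a countable dense set of $\theta$. Logarithmic differentiation gives $I_\theta(\partial_jq)$ on that set, for each $j$. By Lemma 7 this determines $\nabla q$, and hence the compactly supported function $q$. ∎

### 6.4. Proof of Theorem 2 for $\alpha<1/2$

*The data determine $J_\theta$.* For $w\in C_c(\mathbb R^d\setminus\{0\})$ and $\eta\in\mathbb R^d$, put
$$S_K=K^{-d}\int w(\xi/K)\,|\xi|^{2\alpha}\Big(|\xi|^m\,\overline{F_+(\xi)}F_+(\xi+\eta)-\widehat{\mu^c}(\eta)\Big)d\xi.$$
By Theorem 1, $S_K$ is determined by the data. By (6.3) and $2\alpha<1$,
$$\mathbb E\,S_K\longrightarrow\int w(\zeta)\,\widehat{J_{\zeta/|\zeta|}}(\eta)\,d\zeta.$$
By (6.2) and the second bound in Lemma 6(a), $\operatorname{Var}S_K\lesssim K^{4\alpha-d}$. Since $4\alpha<2\le d$, the sequence $S_{2^n}$ converges to the same limit almost surely. Countably many choices of $w$ and $\eta$ then determine the continuous function $(x,\theta)\mapsto J_\theta(x)$.

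*The functions $J_\theta$ determine $q$.* For fixed $m$ and $\mu^c$, the map $q\mapsto J$ is linear. Suppose $J=0$. The open set $V=\{\nabla\mu^c\ne0\}$ is nonempty, because $\mu^c\not\equiv0$ has compact support. Fix $x\in V$ and put
$$v=\nabla\mu^c(x),\qquad c_0=\frac m{2\alpha}\mu^c(x)q(x),\qquad\Psi(\xi)=\Phi_1(x,\xi).$$
The function $\Psi$ is smooth away from $0$ and homogeneous of degree $1-2\alpha\in(0,1)$. Extend it continuously by $\Psi(0)=0$. By homogeneity, $J=0$ means
$$v\cdot\nabla\Psi(\xi)=c_0|\xi|^{-2\alpha},\qquad\xi\ne0.\tag{6.5}$$

Take any $y\perp v$ with $y\ne0$; this is possible because $d\ge2$. The function $g(t)=\Psi(y+tv)-\Psi(tv)$ is locally absolutely continuous, and $g(t)=O(|t|^{-2\alpha})$ as $|t|\to\infty$. Hence
$$0=\int_{\mathbb R}g'(t)\,dt=c_0\int_{\mathbb R}\big(|y+tv|^{-2\alpha}-|tv|^{-2\alpha}\big)\,dt.$$
The last integrand is integrable and strictly negative, so $c_0=0$.

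Now (6.5) gives $\Psi(tv)=\Psi(0)=0$ for all $t$. It also shows that $g$ is constant, so $g=0$. As $y$ was arbitrary, $\Psi=0$. Thus $I_\theta q(x)=0$ for every $x\in V$ and every $\theta$. Lemma 7 gives $q=0$. ∎

## References

1. P. Li, Z. Li, *An inverse random source problem for the fractional Helmholtz equation*, arXiv:2602.19559.
2. M. Lassas, L. Päivärinta, E. Saksman, *Inverse scattering problem for a two dimensional random potential*, Comm. Math. Phys. 279 (2008).
3. P. Caro, T. Helin, M. Lassas, *Inverse scattering for a random potential*, Anal. Appl. 17 (2019).
4. H. Liu, S. Ma, *Inverse problem for a random Schrödinger equation with unknown source and potential*, arXiv:2005.04984.
5. J. Li, H. Liu, S. Ma, *Determining a random Schrödinger equation with unknown source and potential*, arXiv:1811.00880.
6. D. Qiu, X. Xu, Y. Zhao, *Inverse source problem for the stochastic fractional Helmholtz equation in inhomogeneous media*, arXiv:2610.41928.
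7. S. Das, T. Ghosh, S. Ma, *Inverse scattering for the fractional Schrödinger equation*, arXiv:2509.12685.
8. D. Qiu, X. Xu, Y. Zhao, *Increasing stability for the inverse potential problem of the fractional Helmholtz equation*, arXiv:2611.04749.
9. G. Covi, M. de Hoop, M. Salo, *Geometrical optics for the fractional Helmholtz equation and applications to inverse problems*, arXiv:2412.14698.
10. X. Cao, H. Liu, *Determining a fractional Helmholtz system with unknown source and medium parameter*, arXiv:1803.09538.
11. T. Helin, M. Lassas, L. Oksanen, T. Saksala, *Correlation based passive imaging with a white noise source*, arXiv:1609.08022.
12. B. Müller, T. Hohage, *Uniqueness in passive imaging from two-surface covariance measurements*, arXiv:2612.04202.
13. S. Agmon, *Spectral properties of Schrödinger operators and scattering theory*, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975).
14. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
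15. J. Ilmavirta, K. Mönkkönen, *Unique continuation of the normal operator of the X-ray transform and applications in geophysics*, arXiv:1909.05585.
16. E. Mourre, *Absence of singular continuous spectrum for certain self-adjoint operators*, Comm. Math. Phys. 78 (1981).
17. M. E. Taylor, *Pseudodifferential Operators*, Princeton University Press, 1981.
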